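# A short proof of the coexistence criterion for Markovian viruses and their hosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Broman showed that healthy and infected cells in their branching model can coexist if and only if the two growth rates satisfy $\alpha>\beta>0$. We prove this with two short drift computations, one for the fraction of infected cells and one for the number of healthy cells. Except when $\alpha=\beta>0$, no second moments are needed. We also determine exactly when the criterion holds in that boundary case.

## 1. Model and results

The model is from [2]. Let $\lambda\ge0$, and let $D$ and $\Gamma$ be random variables with laws $(p_k)_{k\ge0}$ and $(\gamma_k)_{k\ge0}$. Throughout, $ED<\infty$ and $p_1\ne1$. Put $\mu=p_0+\lambda$. The numbers $(X_t,Y_t)$ of healthy and infected cells form a Markov chain with the following jumps from $(x,y)$.

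| Event | New state | Rate |
|---|---|---|
| a healthy cell is replaced by $k\ge0$ healthy cells | $(x+k-1,\ y)$ | $xp_k$ |
| an infected cell is replaced by $k\ge1$ infected cells | $(x,\ y+k-1)$ | $yp_k$ |
| an infected cell dies and infects up to $k\ge0$ cells | $(x-(x\wedge k),\ y-1+(x\wedge k))$ | $y\mu\gamma_k$ |

For an initial state with $x,y\ge1$, let
$$T=\inf\{t:X_tY_t=0\},\qquad \zeta(x,y)=P_{x,y}(T=\infty).$$
Thus $\zeta$ is the coexistence probability. With the convention $0\cdot\infty=0$, set
$$\alpha=ED-1,\qquad \kappa=\mu\,E\Gamma\in[0,\infty],\qquad \beta=\alpha+\kappa-\lambda .$$

Let $\hat Y$ be the infected population when the supply of healthy cells is unlimited. It is a Markov branching process in which each individual is replaced by $k$ individuals at rate $r_k$, where
$$r_0=\mu\gamma_0,\qquad r_k=p_k+\mu\gamma_k\quad(k\ge1).$$
Its growth rate is $\sum_k(k-1)r_k=\beta$. For $\hat Y$ started from one individual, write
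$$q=P(\hat Y\text{ dies out}),\qquad c=P\Big(\int_0^\infty e^{-\alpha t}\hat Y_t\,dt=\infty\Big).$$

**Theorem 1.** *In the boundary case $\alpha=\beta>0$, and only there, assume*
$$\kappa>0,\qquad ED^2<\infty,\qquad E\Gamma^2<\infty. \tag{H}$$
*Then, for all $x,y\ge1$,*
$$\zeta(x,y)>0\iff\alpha>\beta>0.$$
*Moreover, if $\alpha>\beta>0$, then*
$$\zeta(x,y)\ \ge\ 1-q^y-\frac{\lambda}{\alpha-\beta}\cdot\frac{y}{x+y}. \tag{1}$$

### Previous work

The criterion is the main theorem of Björnberg and Broman [3, Theorem 1.2]. All numbering and comments on wording refer to the arXiv version of [3]. Their proof, the only one I know of, has three parts.

- For $\alpha<\beta$, it uses Chebyshev and Borel–Cantelli estimates on unit time intervals.
- For $\alpha=\beta$, it reduces to those estimates through a four-component coupling with nine types of transition.
- For $\alpha>\beta$, it follows both populations inductively over unit time intervals. The damage done by infection is controlled by trimmed sums of order statistics, using Hölder's and Harris' inequalities.

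The statement in [3] lists only the hypothesis $ED^2<\infty$, but its proof uses all of (H). The assertion $E(V^2)<\infty$ after Lemma 3.1 there requires $E\Gamma^2<\infty$. Lemma 3.2 there divides by a quantity $E(\xi)$ that vanishes when $\kappa=0$.

Neither condition can simply be deleted. The next result settles all the cases of the printed statement that (H) leaves out.

**Theorem 2.** *Let $\alpha=\beta>0$ and $ED^2<\infty$. For all $x,y\ge1$,*
$$\zeta(x,y)=0\iff \kappa>0\text{ and }c>0.$$
*We have $c>0$ whenever $E[\Gamma\log^+\Gamma]<\infty$. There are such parameters with $\kappa=0$, and also with $\kappa>0$ and $c=0$.*

The non-coexistence argument in Section 3 uses (H) only to obtain $\kappa>0$ and $c>0$. So that section's argument covers every case in which the printed statement is true.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It needs no discretisation of time, concentration estimates, order statistics or correlation inequalities. It treats $\alpha<\beta$ and $\alpha=\beta$ together, and it uses no lemma from [3]. The bound (1), the removal of second moments off the boundary, and Theorem 2 also go beyond [3]. Theorem 2 is not used in proving Theorem 1. The separate result on $ET$ in [3, Theorem 1.4] is not treated here.

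The cancellation behind (3) below is the one that makes the proportion of a colour in Pólya's urn a martingale. Martingale methods are standard for competition processes; see, for example, [5]. An undiscounted analogue of (4), for a continuous-state predator–prey model, appears in [4, Theorem 1.3(iii)].

## 2. Standard tools

**Branching processes.** Let $Z$ start from one individual, and let each individual be replaced by $k$ individuals at rate $a_k$. Suppose that $\sum a_k<\infty$, that $a_k>0$ for some $k\neq1$, and that $b=\sum(k-1)a_k$ is finite. Then $Z$ does not explode, and $e^{-bt}Z_t$ is a martingale of mean one. We use two textbook facts [1, Chapter III].

- **(B1)** $Z$ survives with positive probability if and only if $b>0$.
- **(B2)** If $b>0$ and $v=\sum(k-1)^2a_k<\infty$, then $\lim_t e^{-bt}Z_t>0$ with positive probability. Indeed, the martingale has second moment at most $1+v/b$, so its limit has mean one.

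Infecting a cell does not change the total population. Hence $X+Y$ is dominated by a branching process with rates $p_k$, and our chain does not explode.

We drive $Y$ and $\hat Y$ by the same clocks and offspring numbers, starting from $\hat Y_0=Y_0$. Then
$$Y_t=\hat Y_t\quad\text{as long as }X_t>0.$$
If $\beta=\infty$ and $\hat Y$ explodes, we set it equal to $\infty$ from then on.

**Dynkin's inequality.** Let $L$ be the generator of $(X,Y)$. Let $f(t,x,y)\ge0$ be $C^1$ in $t$ and of at most linear growth in $(x,y)$. Suppose that $(\partial_t+L)f\le g$ along the path before a stopping time $\tau$, where $g$ has constant sign. Then
$$E\,f(t\wedge\tau,X_{t\wedge\tau},Y_{t\wedge\tau})\le f(0,x,y)+E\int_0^{t\wedge\tau}g(s,X_s,Y_s)\,ds. \tag{2}$$
To see this, apply Dynkin's formula up to the first time $X+Y$ exceeds $m$. Then let $m\to\infty$, using Fatou's lemma on the left and monotone convergence on the right.

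## 3. Proof of Theorem 1

If $\alpha\le0$, then $X+Y$ dies out by (B1). If $\alpha>0$, then $p_k>0$ for some $k\ge2$; if also $\beta\le0$, then $\hat Y$ dies out by (B1). In both cases $\zeta=0$. So assume $\alpha,\beta>0$.

### Coexistence when $\alpha>\beta$

Let $n=x+y$, and let $R=y/n$ be the infected fraction. It is defined up to and including time $T$, because a jump lowers $n$ by at most one.

Take $x,y\ge1$. Replacing a healthy cell, or an infected cell, by $k$ copies of itself changes $R$ by
$$-\frac{(k-1)\,y}{n(n+k-1)}\qquad\text{or}\qquad\frac{(k-1)\,x}{n(n+k-1)},$$
respectively. For $k\ge1$ these events have rates $xp_k$ and $yp_k$, so their contributions to $LR$ cancel exactly. Only deaths and the accompanying infections remain:
$$
\begin{aligned}
LR&=xp_0\,\frac{y}{n(n-1)}+y\mu\Big(\frac{E[\Gamma\wedge x]}{n-1}-\frac{x}{n(n-1)}\Big)\\
&=\frac{y}{n-1}\Big(\mu E[\Gamma\wedge x]-\lambda(1-R)\Big)
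\ \le\ \frac{y}{n-1}\Big(\lambda R-(\alpha-\beta)\Big).
\end{aligned}\tag{3}
$$

Since $0<\alpha-\beta=\lambda-\kappa\le\lambda$, the number $\rho=(\alpha-\beta)/\lambda$ lies in $(0,1]$. By (3), $LR\le0$ while $R<\rho$. Apply (2) with $f=R$ and $g=0$, stopping at $T$ or when $R\ge\rho$, whichever comes first. Since $X_T=0$ means $R_T=1\ge\rho$, Markov's inequality gives
$$P_{x,y}(T<\infty,\ X_T=0)\le\frac{1}{\rho}\cdot\frac{y}{x+y}.$$
If instead $T<\infty$ and $X_T>0$, then $\hat Y$ dies out, which has probability $q^y$. This proves (1).

By (B1), $q<1$. So (1) gives $\zeta(x',y)>0$ for all large $x'$. From $(x,y)$ the chain reaches such a state with positive probability by a run of healthy births. Hence $\zeta(x,y)>0$.

### No coexistence when $\beta\ge\alpha$

We first check that $\kappa>0$ and $c>0$. For $\beta=\alpha$ this follows from (H) and (B2). For $\beta>\alpha$, including $\beta=\infty$, we have $\kappa>\lambda\ge0$. Choose $K$ with $\sum_{k\le K}(k-1)r_k>\alpha$. Whenever an individual of $\hat Y$ has more than $K$ children, keep only one of them. Applying (B2) to this smaller process gives $c>0$.

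Put $\nu=\mu P(\Gamma\ge1)$, which is positive because $\kappa>0$. For $x\ge1$,
$$Lx=\alpha x-\mu y\,E[\Gamma\wedge x]\le\alpha x-\nu y .$$
Apply (2) with $f=e^{-\alpha t}x$, $g=-\nu e^{-\alpha t}y$ and $\tau=T$, and let $t\to\infty$:
$$\nu\,E_{x,y}\int_0^Te^{-\alpha t}\,Y_t\,dt\le x. \tag{4}$$

Thus $\int_0^\infty e^{-\alpha t}\hat Y_t\,dt<\infty$ almost surely on $\{T=\infty\}$. But with probability $c$, the descendants of one initial individual already make this integral infinite. Therefore $\zeta\le1-c$ at every state. By the Markov property,
$$\zeta(x,y)=E_{x,y}\big[\zeta(X_t,Y_t);\,T>t\big]\le(1-c)\,P_{x,y}(T>t).$$
Letting $t\to\infty$ gives $\zeta(x,y)\le(1-c)\zeta(x,y)$, so $\zeta(x,y)=0$. This completes the proof of Theorem 1. ∎

## 4. The boundary case without (H): proof of Theorem 2

Here $\alpha=\beta>0$, so $\kappa=\lambda<\infty$. If $\kappa>0$ and $c>0$, the argument just given shows that $\zeta=0$.

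The Kesten–Stigum theorem [1, §III.7] says that (B2) remains true with $\sum_{k\ge1} a_k\,k\log k<\infty$ in place of $v<\infty$. Hence $E[\Gamma\log^+\Gamma]<\infty$ implies $c>0$.

**Coexistence when $\kappa=0$ or $c=0$.** Fix $y$. In either case
$$J=\int_0^\infty\kappa e^{-\alpha t}\hat Y_t\,dt$$
is almost surely finite, and its law does not depend on $x$. Let $C=E(D-1)^2$ and $0<\varepsilon\le\min(1,\alpha/C)$. Define
$$\theta(t)=\frac{\varepsilon}{1+e^{\alpha t}},\qquad f(t,x,y)=e^{-\theta(t)x}.$$
Then $-\theta'=\alpha\theta-\alpha\theta^2/\varepsilon$.

For jumps of healthy cells, use $e^{-u}\le1-u+u^2$, which holds for $u\ge-1$. For infections, use that $e^{-u}$ is 1-Lipschitz on $[0,\infty)$. This gives
$$(\partial_t+L)f\le xf\,\big(-\theta'-\alpha\theta+C\theta^2\big)+\kappa\theta y\le\varepsilon\kappa e^{-\alpha t}y .$$

Apply (2), stopping at $T$ or when $\int_0^t\kappa e^{-\alpha s}Y_s\,ds$ reaches $\varepsilon^{-1/2}$, whichever comes first. Since $f=1$ when there are no healthy cells,
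$$P_{x,y}(T<\infty,\ X_T=0)\le e^{-\varepsilon x/2}+\varepsilon^{1/2}+P(J\ge\varepsilon^{-1/2}).$$
Letting $x\to\infty$ and then $\varepsilon\to0$ shows that the left side tends to zero as $x\to\infty$. As in Section 3, it follows that $\liminf_{x\to\infty}\zeta(x,y)\ge1-q^y>0$. A run of healthy births then gives $\zeta(x,y)>0$ for every $x\ge1$.

**An example with $\kappa=0$.** Take $p_2=1$ and $\lambda=0$. Then $\alpha=\beta=1$. No cell ever dies, so $\zeta=1$.

**An example with $\kappa>0$ and $c=0$.** Take $p_2=1$, $\lambda=1$, and
$$\gamma_k=\frac{A}{k^2(\log k)^{3/2}}\qquad(k\ge2),$$
where $A$ is chosen so that $\sum_{k\ge2}k\gamma_k=1$. Put the remaining mass at $0$. Then $\alpha=\beta=\kappa=1$. For some $a>0$ and all $u\ge2$,
$$\delta(u):=\sum_{k>u}(k-1)r_k\ge\frac{a}{\sqrt{\log u}} .$$

Start $\hat Y$ from one individual and fix $s\ge1$. Whenever an individual has more than $e^{s+t}$ children at time $t$, keep only one of them. The resulting process $Z$ has growth rate $1-\delta(e^{s+t})$ at time $t$. Therefore
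$$E\big[e^{-t}Z_t\big]=\exp\Big(-\int_0^t\delta(e^{s+w})\,dw\Big)\le\exp\Big(-2a\big(\sqrt{s+t}-\sqrt s\,\big)\Big).$$
This is integrable in $t$, so $\int_0^\infty e^{-t}Z_t\,dt<\infty$ almost surely.

The processes $Z$ and $\hat Y$ agree for all time unless $e^{-t}\hat Y_t>e^s$ for some $t$. By the maximal inequality for nonnegative martingales, that event has probability at most $e^{-s}$. Hence $c\le e^{-s}$ for every $s\ge1$, and so $c=0$. ∎
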